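\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ez}{\mathcal E_{p,0}}
\newcommand{\Dz}{\mathcal D_{p,0}}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Compressible MHD system]{Large time behavior of the compressible magnetohydrodynamic system: the optimal ranges in the critical $L^p$ framework}
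\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76W05, 35Q35, 35B40}
\keywords{Compressible MHD system; Decay estimates; Critical Besov spaces; Amalgam spaces}

\begin{abstract}
We study strong solutions of the compressible viscous magnetohydrodynamic system in $\R^d$ near a constant state, with high frequencies in critical $L^p$ Besov spaces. Their decay was known for $2\le p\le\min(4,\frac{2d}{d-2})$, $p<2d$, and for low frequencies of regularity $-\sigma$ with $\sigma\le\frac{2d}p-\frac d2$. We construct global solutions for $2\le p<\min(2d,8)$. For $1-\frac d2<\sigma\le1+\min(\frac{2d}p-\frac d2,\frac{4d}p-d)$, we prove that their low-frequency norms of order $s$ decay like $t^{-(s+\sigma)/2}$ if and only if the initial density, momentum and magnetic field have regularity $-\sigma$ at low frequencies. No further smallness is required, and the high frequencies decay faster than any power of $t$. We show that the upper bound on $\sigma$ and the condition $p<8$ are optimal. We also show that stability in the critical $L^p$ norm throughout the range $2\le p<2d$, which holds for $d\le4$, is false for every $d\ge5$. The main idea is to measure the frequency $2^k\lesssim1$ in $L^2$ on cubes of side $4^{-k}$.
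\end{abstract}

\maketitle

\section{Introduction}
The motion of a viscous, barotropic, electrically conducting gas in a magnetic field is governed by the compressible MHD system
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_t\varrho+\div(\varrho u)=0,\\
\partial_t(\varrho u)+\div(\varrho u\otimes u)+\nabla P(\varrho)=B\cdot\nabla B-\frac12\nabla|B|^2+\div\mathbb S(\varrho,u),\\
\partial_tB+(\div u)B+u\cdot\nabla B-B\cdot\nabla u=\nu\Delta B,\qquad\div B=0,
\end{array}\right.
\end{equation}
for $(t,x)\in\R_+\times\R^d$, $d\ge2$. The unknowns are the density $\varrho$, the velocity $u$ and the magnetic field $B$. The viscous stress is $\mathbb S(\varrho,u)=\mu(\varrho)(Du+(Du)^T)+\lambda(\varrho)\div u\,\Id$. The functions $P,\mu,\lambda$ are smooth, with $\mu>0$ and $\lambda+2\mu>0$, and $\nu>0$ is a constant. We prescribe data $(\varrho_0,u_0,B_0)$ close to a constant state $(\varrho_\infty,0,I)$ with $\varrho_\infty>0$ and $P'(\varrho_\infty)>0$. After a change of units, $\varrho_\infty=P'(1)=\lambda(1)+2\mu(1)=1$. The vector $I\in\R^d$ is arbitrary, so the compressible Navier--Stokes equations ($B\equiv0$) are included. We write $a=\varrho-1$ and $H=B-I$.

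The dissipative structure of the linearized system was found by Umeda, Kawashima and Shizuta \cite{UKS}, and Kawashima \cite{KS} obtained small smooth solutions that decay like the heat kernel. The theory in scaling invariant spaces began with Danchin's work \cite{D00} on the Navier--Stokes equations, which was extended to $L^p$ spaces in \cite{CD,CMZ,Has}. For \eqref{mhd}, after the $L^2$ result of Hao \cite{Hao}, Shi and Xu \cite{SX1} constructed small global solutions with low frequencies in $\dot B^{d/2-1}_{2,1}$ and high frequencies in the critical $L^p$ spaces, provided that
\begin{equation}\label{oldp}
2\le p\le\min\Big(4,\frac{2d}{d-2}\Big),\qquad p<2d.
\end{equation}

Our starting point is the decay theorem of Shi and Xu \cite{SX2}, which builds on Danchin and Xu \cite{DX}. If the low frequencies of $(a_0,u_0,H_0)$ are small in $\dot B^{-s_0}_{2,\infty}$, with $s_0=\frac{2d}p-\frac d2$, then the low frequencies of the solution decay like $t^{-(s+s_0)/2}$ in $\dot B^s_{2,1}$ for $-s_0<s\le\frac d2+1$, and the high frequencies like $t^{-\frac dp-\frac12+\ep}$. Following Xu \cite{Xu} and Xin and Xu \cite{XX}, Bie, Wang and Yao \cite{BWY} removed the additional smallness and allowed any space $\dot B^{-\sigma}_{2,\infty}$ with $1-\frac d2<\sigma\le s_0$. For the Navier--Stokes equations, Brandolese, Shou, Xu and Zhang \cite{BSXZ} showed that this hypothesis is also necessary, and characterized two-sided bounds. All of these results assume \eqref{oldp} and $\sigma\le s_0$.

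On the other hand, the Navier--Stokes equations are locally well-posed for $p<2d$ \cite{D14} and ill-posed for $p\ge2d$ \cite{CMZ2,IO}. Guo, Song and Yang \cite{GSY} obtained global solutions for all $2\le p<6$ when $d=3$, by estimating the low frequencies of the momentum in $L^q$. They raised the question of the full range $p<2d$ in higher dimensions. Chen and Guo \cite{CG} recently reached it for $d\le4$; their conditions $p\le2q$, $q<\frac{3d}{d-1}$ require $p<\frac{6d}{d-1}$. Both works rely on $L^q$ bounds for the acoustic heat-wave semigroup.

We determine how far $\sigma$ and $p$ can be taken. Let $m=\varrho u$, $U=(a,u,H)$ and $V=(a,m,H)$. With $\cA=\div\mathbb S(1,\cdot)$ and $(\div M)_i=\sum_j\partial_jM_{ij}$, system \eqref{mhd} becomes
\begin{equation}\label{cons}
\partial_tV+LV=\div\Phi[V],\qquad\Phi=(0,\Phi^m,\Phi^H),
\end{equation}
where
\begin{align*}
LV&=\big(\div m,\ -\cA m+\nabla a+\nabla(I\cdot H)-I\cdot\nabla H,\ -\nu\Delta H+(\div m)I-I\cdot\nabla m\big),\\
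\Phi^m&=H\otimes H-m\otimes u-\big(P(1+a)-P(1)-a+\tfrac12|H|^2\big)\Id+\mathbb S(1+a,u)-\mathbb S(1,m),\\
\Phi^H&=u\otimes H-H\otimes u+a(I\otimes u-u\otimes I).
\end{align*}

Let $z_k=\ddk z$ be the dyadic blocks of $z$. A large integer $k_0$, fixed in Section 3, separates the low frequencies $k\le k_0$ from the high ones $k>k_0$. The superscripts $\ell$ and $h$ restrict a Besov norm to these two sets. Let $\cQ_k$ be the grid of cubes $4^{-k}(n+[0,1)^d)$, $n\in\Z^d$. For a fixed exponent $r\ge2$ we put
\begin{gather*}
\|f\|_{(k)}=\Big(\sum_{Q\in\cQ_k}\|f\|_{L^2(Q)}^r\Big)^{1/r},\\
\|z\|_{\cB^s_1}=\sum_{k\le k_0}2^{ks}\|z_k\|_{(k)},\qquad\|z\|_{\cB^s_\infty}=\sup_{k\le k_0}2^{ks}\|z_k\|_{(k)}.
\end{gather*}
For $r=2$ these are the usual norms $\|z\|^\ell_{\dot B^s_{2,1}}$ and $\|z\|^\ell_{\dot B^s_{2,\infty}}$. For $r>2$ they are smaller. We assume that
\begin{equation}\label{pr}
2\le r\le p<\min(2d,8),\qquad\frac1r-\frac1p\le\min\Big(\frac1p,\frac1d\Big).
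\end{equation}
The choice $r=p$ is always allowed, and for $r=2$ condition \eqref{pr} is exactly \eqref{oldp}. Finally we set
\[
\kappa=\min\Big(\frac{2d}p-\frac d2,\ \frac{4d}p-d\Big),\qquad\sigma_p=\kappa+1.
\]
Thus $\sigma_p=s_0+1$ if $p\le4$, and $\sigma_p>1-\frac d2$ if and only if $p<8$.

\begin{thm}\label{T1}
Let $d\ge2$ and assume \eqref{pr}. There are $c,C>0$ with the following property. If $(a_0,\nabla a_0,u_0,H_0)\in\dot B^{d/p-1}_{p,1}$, $\div H_0=0$ and
\[
\Ez\triangleq\|V_0\|_{\cB^{d/2-1}_1}+\|(\nabla a_0,u_0,H_0)\|^h_{\dot B^{d/p-1}_{p,1}}\le c,
\]
then \eqref{mhd} has a unique global solution with $\varrho>0$ and
\begin{equation}\label{class}
a\in\mathcal C(\R_+;\dot B^{d/p}_{p,1}),\qquad(u,H)\in\mathcal C(\R_+;\dot B^{d/p-1}_{p,1})\cap L^1_{loc}(\R_+;\dot B^{d/p+1}_{p,1}).
\end{equation}
For all $t\ge0$ it satisfies
\begin{multline}\label{global}
\|V(t)\|_{\cB^{d/2-1}_1}+\|(a,\nabla a,u,H)(t)\|_{\dot B^{d/p-1}_{p,1}}\\
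+\int_0^t\Big(\|V\|_{\cB^{d/2+1}_1}+\|(a,\nabla u,\nabla H)\|^h_{\dot B^{d/p}_{p,1}}\Big)d\tau\le C\Ez.
\end{multline}
\end{thm}

The main result describes the decay of these solutions. We write $\langle t\rangle=\sqrt{1+t^2}$.

\begin{thm}\label{T2}
Consider a solution given by Theorem \ref{T1}. Let $1-\frac d2<\sigma\le\sigma_p$ and set $\Dz\triangleq\|V_0\|_{\cB^{-\sigma}_\infty}+\Ez$.
\begin{enumerate}
\item[(i)] If $\Dz<\infty$, then for every $s>-\sigma$ and every $\alpha\ge1$,
\begin{gather}
\|V(t)\|_{\cB^s_1}\lesssim\Dz\langle t\rangle^{-\frac{s+\sigma}2},\label{dlow}\\
\|\langle t\rangle^\alpha(\nabla a,u,H)\|^h_{\widetilde L^\infty(\dot B^{d/p-1}_{p,1})}+\|t^\alpha\nabla(u,H)\|^h_{\widetilde L^\infty(\dot B^{d/p}_{p,1})}\lesssim\Dz.\label{dhigh}
\end{gather}
If also $s>-\kappa$, then $u$ satisfies \eqref{dlow} as well.
\item[(ii)] Conversely, if $\|V(t)\|_{\cB^s_1}=O(t^{-\frac{s+\sigma}2})$ as $t\to\infty$ for one $s>-\sigma$, then $\Dz<\infty$.
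\item[(iii)] If $\Dz<\infty$, $\sigma'\le\sigma_p$, $\sigma'<2\sigma+\frac d2-1$ and $s>-\sigma'$, then
\[
\|V(t)-e^{-tL}V_0\|_{\cB^s_1}\lesssim\Dz^2\langle t\rangle^{-\frac{s+\sigma'}2}.
\]
\item[(iv)] If $\Dz<\infty$, $\sigma<\sigma_p$ and $s>-\sigma$, then $\liminf_{t\to\infty}t^{\frac{s+\sigma}2}\|V(t)\|_{\cB^s_1}>0$ if and only if
\begin{equation}\label{char}
\liminf_{k\to-\infty}\ \max_{|j-k|\le M}2^{-j\sigma}\|\ddj V_0\|_{(j)}>0\quad\text{for some }M.
\end{equation}
\end{enumerate}
The implicit constants depend on $s,\sigma,\sigma',\alpha$, but not on the data.
\end{thm}

\begin{rem}
For $r=2$ and $\sigma\le s_0$, the hypotheses of \cite{SX2,BWY} on $U_0$ imply ours on $V_0$ (see Section \ref{ss:cor}). In their range \eqref{oldp}, Theorem \ref{T2} gains a full unit in $\sigma$ and removes the upper bounds on $s$ and $\alpha$. For instance, the rates of integrable data ($\sigma=\frac d2$) were available only for $p=2$, and they now hold whenever $p\le\frac{2d}{d-1}$. For $p=2$ we reach $\sigma=\frac d2+1$, which is Wiegner's limit \cite{W} for incompressible fluids.
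\end{rem}

\begin{rem}
For $d\le4$ both theorems cover the whole range $2\le p<2d$. For $d\ge5$, Theorem \ref{T1} goes beyond the range $p<\frac{6d}{d-1}$ even when $B\equiv0$. By H\"older's inequality, $\|z\|_{\cB^{d/2-1}_1}\le\|z\|^\ell_{\dot B^{2d/r-d/2-1}_{r,1}}$. For $d=3$ our low-frequency condition is therefore weaker than the condition in $\dot B^{7/r-3}_{r,1}$ of \cite{GSY}.
\end{rem}

The restrictions $\sigma\le\sigma_p$ and $p<8$ cannot be removed by any hypothesis on the low frequencies. Choose orthonormal vectors $e_1,e_2$ with $I\cdot e_2=0$, and also $I\cdot e_1=0$ if $d\ge3$. Put $x_i=x\cdot e_i$, $\be=(0,e_1,0)$ and $\zeta=2^{k_0+3}$, and consider the data
\begin{equation}\label{osc}
U_0=V_0=\phi(x)\cos(\zeta x_2)\,\be,\qquad\phi\text{ real},\quad\operatorname{Supp}\widehat\phi\subset\{|\xi|\le1\}.
\end{equation}
They have no low frequencies, and $\Ez\lesssim\|\phi\|_{L^p}$.

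\begin{thm}\label{T3}
The solutions with data \eqref{osc} have the following properties.
\begin{enumerate}
\item[(i)] Assume \eqref{pr} and let $\ep>0$ be small. For each large $t$ there is $\phi\in\mathcal S$ with $\|\phi\|_{L^p}=\ep$ such that $\|V(t)\|_{\cB^s_1}\ge c_s\ep^2t^{-\frac{s+\sigma_p}2}$ for all $s$. There is also a single $\phi$ with $\|\phi\|_{L^p}\le\ep$ such that, for all $s$,
\[
\limsup_{t\to\infty}\ (\log t)\,t^{\frac{s+\sigma_p}2}\|V(t)\|_{\cB^s_1}=\infty.
\]
\item[(ii)] Let $8\le p<2d$ and $r\ge2$. There are $c_0>0$ and a sequence of $\phi\in\mathcal S$ tending to $0$ in $L^p$, such that each solution satisfies $\|V(T)\|_{\cB^{d/2-1}_1}\ge c_0$ at some time $T$. Hence \eqref{global} fails.
\item[(iii)] Let $d\ge5$ and $8+\frac4{d-1}<p<2d$. There are $c_0>0$ and a sequence of $\phi\in\mathcal S$ tending to $0$ in $L^p$, such that the solutions are global and $\sup_t\|U(t)\|_{\dot B^{-1}_{\infty,\infty}}\ge c_0$.
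\end{enumerate}
\end{thm}

\begin{rem}
The range in (iii) is nonempty for every $d\ge5$, and $\dot B^{d/p-1}_{p,1}\hookrightarrow\dot B^{-1}_{\infty,\infty}$. So small data give solutions that stay small in $\dot B^{d/p-1}_{p,1}$, for all $2\le p<2d$, if and only if $d\le4$. This answers the question of \cite{GSY} as far as stability is concerned; no blow-up is asserted. For $d\ge5$ and $8\le p\le8+\frac4{d-1}$, estimate \eqref{global} is false, but we do not know whether the $\dot B^{d/p-1}_{p,1}$ norm alone stays small.
\end{rem}

We now explain the method. At low frequencies $e^{-tL}$ is not uniformly bounded on $L^q$ for $q\ne2$, and the fast, slow and Alfv\'en waves have variable multiplicity. However, a wave of frequency $2^k$ lives for a time $4^{-k}$ and moves at bounded speed. An $L^2$ estimate on cubes of side $4^{-k}$ therefore loses nothing, and requires no spectral analysis. Summing over the cubes in $\ell^r$ gives a Wiener amalgam norm (see \cite{FS}). It accommodates the product of two high-frequency $L^p$ functions at the cost of a factor $2^{k\kappa}$. The divergence in \eqref{cons} supplies another factor $2^k$, whence $\sigma_p$.

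Several other ingredients are borrowed. The use of the momentum at low frequencies goes back to Hoff and Zumbrun \cite{HZ}, and to \cite{GSY} in critical spaces. The high frequencies are treated with the effective velocity of Hoff \cite{Hoff} and Haspot \cite{Has}, as in \cite{SX2}. Decay is deduced from a negative norm by interpolation, as in \cite{GW,XX}. Condition \eqref{char} is adapted from Brandolese \cite{Br} and \cite{BSXZ}. The transfer from high to low frequencies behind Theorem \ref{T3} is in the spirit of Bourgain and Pavlovi\'c \cite{BP}.

Theorem \ref{T2} has the following consequence in Lebesgue spaces, where $\Lambda=(-\Delta)^{1/2}$.

\begin{cor}\label{C1}
In the setting of Theorem \ref{T2}(i), let $p\le b\le\infty$ and $-\sigma-\frac d2<l-\frac db\le0$. Then
\[
\|\Lambda^lV(t)\|_{L^b}\lesssim\Dz\,t^{-\frac{l+\sigma}2-\frac d2(\frac12-\frac1b)}\qquad(t\ge1).
\]
The same holds for $u$ if $l-\frac db>-\frac{2d}p$.
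\end{cor}

For $p\le4$ and $\sigma=\sigma_p$ this gives $\|U(t)\|_{L^p}\lesssim t^{-\frac d{2p}-\frac12}$. The best rates in \cite{SX2} and \cite{BWY} are $t^{-d(\frac1p-\frac14)}$ and $t^{-\frac d{2p}}$.

Section 2 contains the harmonic analysis and the local theory. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminary}
Unless stated otherwise, constants may depend on $d,p,r,k_0$ and the coefficients of the system. We write $C_s$ to indicate a further dependence on $s$. The spectrum of a function is the support of its Fourier transform.

Let $\chi$ be a smooth radial nonincreasing function, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. Then $\varphi=\chi(\cdot/2)-\chi$ is supported in $\{\frac34\le|\xi|\le\frac83\}$ and equals $1$ on $\{\frac43\le|\xi|\le\frac32\}$. We set $\ddk=\varphi(2^{-k}D)$, $\dot S_k=\chi(2^{-k}D)$, $\widetilde\Delta_k=\sum_{|j-k|\le2}\ddj$, $z^\ell=\sum_{k\le k_0}z_k$ and $z^h=z-z^\ell$. The Besov and Chemin--Lerner norms are
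\[
\|z\|_{\dot B^s_{p,q}}=\big\|2^{ks}\|z_k\|_{L^p}\big\|_{\ell^q},\qquad\|z\|_{\widetilde L^\rho(\dot B^s_{p,1})}=\sum_k2^{ks}\|z_k\|_{L^\rho_t(L^p)}.
\]
We abbreviate
\[
[z]_\theta=\|z\|_{\dot B^{d/p+\theta}_{p,1}},\qquad[z]^h_\theta=\|z\|^h_{\dot B^{d/p+\theta}_{p,1}},\qquad\delta=\frac{2d}p-1>0.
\]
The next facts are classical; see \cite[Chap.~2]{BCD}.

\begin{prop}\label{P1}
Let $2\le p<2d$, $-\frac{2d}p<\iota\le0$ and $\theta\ge0$. Let $F$ be smooth with $F(0)=0$. Then $\|f\|_{L^\infty}\lesssim[f]_0$ and
\[
[fg]_\iota\lesssim[f]_0[g]_\iota,\qquad[fg]_\theta\lesssim\|f\|_{L^\infty}[g]_\theta+\|g\|_{L^\infty}[f]_\theta,\qquad[F(Z)]_\theta\lesssim[Z]_\theta,
\]
where the last constant depends on $\|Z\|_{L^\infty}$. These estimates also hold in Chemin--Lerner norms. Moreover,
\begin{gather}
\sum_k2^{kd/p}\|u\cdot\nabla a_k-\ddk\div(au)\|_{L^p}\lesssim[u]_1[a]_0,\label{comm}\\
\|e^{t\cA}z_k\|_{L^p}+\|e^{t\nu\Delta}z_k\|_{L^p}\le Ce^{-c4^kt}\|z_k\|_{L^p}.\label{heat}
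\end{gather}
\end{prop}

We call a smooth map $\Psi$ \emph{quadratic} if $\Psi(0)=0$ and $\Psi'(0)=0$. Then $\Psi(Z)=F(Z)Z$ with $F(0)=0$, so that
\begin{equation}\label{quad}
[\Psi(Z)]^h_0\le C_\theta[\Psi(Z)]_\theta\le C_\theta\|Z\|_{L^\infty}[Z]_\theta\qquad(\theta\ge0,\ \|Z\|_{L^\infty}\le1).
\end{equation}

We turn to the norms $\|\cdot\|_{(k)}$, assuming \eqref{pr}. A translation changes them by a factor at most $2^d$, so convolution with an $L^1$ function is bounded on them. In particular, derivatives act on spectrally localized functions as in Bernstein's inequalities. Since $r\ge2$, we also have $\|f\|_{(j)}\le\|f\|_{(k)}\le C^{j-k}\|f\|_{(j)}$ for $k\le j$.

\begin{lem}\label{L1}
Let $k\le j\le k_0$, and let $f,g$ have spectrum in $B(0,C2^j)$. Then, for any $F\in L^{p/2}$,
\begin{align}
\|g\|_{L^b}&\lesssim2^{jd(\frac12-\frac1b)}\|g\|_{(j)}\qquad(r\le b\le\infty),\label{bern}\\
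\|\ddk F\|_{(k)}&\lesssim2^{k\kappa}\|F\|_{L^{p/2}},\label{emb}\\
\|\ddk(fg)\|_{(k)}&\lesssim2^{(k-j)\kappa}\,2^{jd/p}\|f\|_{L^p}\|g\|_{(j)}.\label{hh}
\end{align}
\end{lem}
\begin{proof}
Let $\|\cdot\|_{q,b}$ be the $\ell^q$ norm of the $L^b(Q)$ norms, $Q\in\cQ_j$. We have $g=K*g$, where $K=2^{jd}K_0(2^j\cdot)$ and $K_0\in\mathcal S$. As $4^{-j}\gtrsim2^{-j}$, we have $\|K\|_{1,b}\lesssim2^{jd(1-1/b)}$. Young's inequality, on the cubes and on $\Z^d$, gives
\[
\|g\|_{q,b_2}\lesssim2^{jd(1/b_1-1/b_2)}\|g\|_{q,b_1}\qquad(b_1\le b_2),
\]
and likewise for $f$. This proves \eqref{bern}, because $\ell^r\subset\ell^b$.

If $p\le4$, then \eqref{emb} follows from $\|\cdot\|_{(k)}\le\|\cdot\|_{L^2}$ and Bernstein's inequality. Then \eqref{hh} follows from \eqref{emb} and \eqref{bern}, since $\frac d2-\frac dp=\frac dp-\kappa$.

If $p\ge4$, then \eqref{emb} follows from H\"older's inequality on each $Q\in\cQ_k$, since $|Q|^{\frac12-\frac2p}=2^{k\kappa}$ and $\frac p2\le r$. Each $Q\in\cQ_k$ consists of $4^{(j-k)d}$ cubes of $\cQ_j$, and H\"older's inequality for the sum over these cubes gives
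\[
\|fg\|_{(k)}\le2^{(k-j)\kappa}\|fg\|_{p/2,2}\le2^{(k-j)\kappa}\|f\|_{p,\infty}\|g\|_{p,2}.
\]
Finally, $\|f\|_{p,\infty}\lesssim2^{jd/p}\|f\|_{L^p}$ and $\|g\|_{p,2}\le\|g\|_{(j)}$.
\end{proof}

The next lemma handles all interactions between low frequencies. It uses Meyer's telescoping argument (see \cite[Chap.~2]{BCD}).

\begin{lem}\label{L2}
Let $Z=\sum_{j\le k_0}Z_j$, where $Z_j$ has spectrum in $\operatorname{Supp}\varphi(2^{-j}\cdot)$. Put
\[
\beta_j=\|Z_j\|_{(j)},\qquad\Gamma_j=\sum_{i\le j}2^{id/2}\beta_i,\qquad\gamma_j=\sum_{i\le j}2^{i-j}2^{id/2}\beta_i,
\]
and assume $\Gamma_{k_0}\le1$. If $\Psi$ is quadratic, then for $k\le k_0$ and every integer $N\ge0$,
\begin{equation}\label{comp}
\|\ddk\Psi(Z)\|_{(k)}\le C_N\sum_{j\le k+3}2^{(j-k)N}\Gamma_j\beta_j+C\sum_{j\ge k+4}2^{(k-j)\kappa}\gamma_j\beta_j,
\end{equation}
where $j\le k_0$ in both sums. Consequently,
\begin{equation}\label{comp2}
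\begin{aligned}
\|\Psi(Z)\|_{\cB^s_1}&\le C_s\Gamma_{k_0}\sum_j2^{js}\beta_j&&(s>-\kappa),\\
\|\Psi(Z)\|_{\cB^s_\infty}&\le C_s\Gamma_{k_0}\sup_j2^{js}\beta_j&&(s\ge-\kappa).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
By \eqref{bern}, $\sum Z_j$ converges uniformly. Hence $\Psi(Z)=\sum_jM_jZ_j$, with
\[
M_j=\int_0^1\Psi'\Big(\sum_{i<j}Z_i+\tau Z_j\Big)d\tau,\qquad\|\nabla^nM_j\|_{L^\infty}\le C_n2^{jn}\Gamma_j\quad(n\ge0).
\]
For $j\le k+3$, Leibniz's rule gives
\[
\|\ddk(M_jZ_j)\|_{(k)}\lesssim2^{-kN}\|\nabla^N(M_jZ_j)\|_{(k)}\lesssim2^{(j-k)N}\Gamma_j\beta_j.
\]
For $j\ge k+4$ we have $\ddk(M_jZ_j)=\ddk((\widetilde\Delta_jM_j)Z_j)$. By Proposition \ref{P1} and \eqref{bern}, $2^{jd/p}\|\widetilde\Delta_jM_j\|_{L^p}\lesssim2^{-j}[M_j]_1\lesssim\gamma_j$. So \eqref{hh} yields \eqref{comp}. For \eqref{comp2}, take $N>s$ and note that $\sum_j\gamma_j\le2\Gamma_{k_0}$.
\end{proof}

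For products with a high-frequency factor we extend an estimate of \cite{DX}.

\begin{lem}\label{L3}
We have
\[
\|fg^h\|_{\cB^{-\kappa}_\infty}\lesssim[f]_{-1}[g]^h_{-\delta}\qquad\text{and}\qquad\|fg^h\|_{\cB^{-\kappa}_\infty}\lesssim([f]_{-1}+[f]_0)[g]^h_{-1-\delta}.
\]
\end{lem}
\begin{proof}
Let $k\le k_0<j$. If $j\ge k+4$, then \eqref{emb} gives $\|\ddk(fg_j)\|_{(k)}\lesssim2^{k\kappa}\|\widetilde\Delta_jf\|_{L^p}\|g_j\|_{L^p}$. The sum over $j$ obeys both bounds, because $\frac dp-\delta=1-\frac dp$.

If $j\le k+3$, then $j$ and $k$ are within $3$ of $k_0$, and $\ddk(fg_j)=\ddk((\dot S_{k_0+6}f)g_j)$. Put $\frac1b=\frac1r-\frac1p$. By \eqref{pr}, $b\ge\max(p,d)$, so $\|\dot S_{k_0+6}f\|_{L^b}\lesssim[f]_{-1}$. Since $\|\cdot\|_{(k)}\lesssim\|\cdot\|_{L^r}$ for these $k$, we get $\|\ddk(fg_j)\|_{(k)}\lesssim[f]_{-1}\|g_j\|_{L^p}$.
\end{proof}

We close this section with the local theory for small data. The proof is Danchin's Lagrangian argument \cite{D14}; see also \cite{JPL,SX1} for \eqref{mhd}.

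\begin{prop}\label{P2}
Let $2\le p<2d$. There are $c,T>0$ such that, if $[a_0]_0+[(u_0,H_0)]_{-1}\le c$ and $\div H_0=0$, then \eqref{mhd} has a solution on $[0,T]$ with the regularity \eqref{class}. Any two such solutions coincide near $t=0$.
\end{prop}
\begin{proof}
Let $X(t,y)=y+\int_0^tv\,d\tau$, $J=\det DX$ and $A=(DX)^{-1}$. If $\int_0^T[v]_1dt$ is small, then $X$ is a bi-Lipschitz diffeomorphism, and composition with $X^{\pm1}$ preserves $\dot B^{d/p}_{p,1}$, $\dot B^{d/p-1}_{p,1}$ and the space
\[
F_T=\{z\in\mathcal C([0,T];\dot B^{d/p-1}_{p,1}):\ \partial_tz,\nabla^2z\in L^1(0,T;\dot B^{d/p-1}_{p,1})\};
\]
see \cite{D14}. In terms of $v=u\circ X$, $h=H\circ X$ and $b=I+h$, the system reads $\varrho\circ X=\varrho_0/J$ and
\begin{align*}
\partial_tv-\cA v&=-a_0\partial_tv+\div\big(J\Sigma A^T-\mathbb S(1,v)\big),\\
\partial_th-\nu\Delta h&=(1-J)\partial_th-b\,\partial_tJ+\div\big(J(v\otimes b+\nu Dh\,A)A^T-\nu Dh\big).
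\end{align*}
Here $\Sigma=(\mathbb S(\varrho,u)+B\otimes B-(P(\varrho)+\frac12|B|^2)\Id)\circ X$, in which $(Du)\circ X=Dv\,A$, and $\partial_tJ=J\operatorname{tr}(Dv\,A)$.

On a ball of small radius $\eta$ in $F_T$, the maps $v\mapsto J-1$ and $v\mapsto A-\Id$ are Lipschitz with values in $L^\infty(0,T;\dot B^{d/p}_{p,1})$. By Proposition \ref{P1}, the right-hand sides are Lipschitz with values in $L^1(0,T;\dot B^{d/p-1}_{p,1})$, with constant $C(\eta+c+\sqrt T)$. Indeed, each term is either at least quadratic in $(a_0,v,h)$, or is one derivative of a function in $L^2(0,T;\dot B^{d/p}_{p,1})$. At $(v,h)=0$ the right-hand sides are $O(cT)$. By \eqref{heat}, the contraction principle applies if $\eta$ and $T$ are small and $c\ll\eta$. In Eulerian variables, $\div B$ solves the heat equation and so vanishes. Finally, on a short interval every solution lies in the ball, which gives uniqueness.
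\end{proof}

\section{The proof of global existence and time-decay estimates}
We first bound the low and the high frequencies at every level of regularity $s\ge\frac d2-1$. The level $s=\frac d2-1$ gives Theorem \ref{T1}. We then propagate the norm $\cB^{-\sigma}_\infty$ and deduce Theorem \ref{T2}.

Put $E^h=[(\nabla a,u,H)]^h_{-1}$, $D^h=[(a,\nabla u,\nabla H)]^h_0$ and, for $s\ge\frac d2-1$,
\[
E_s=\|V\|_{\cB^s_1}+E^h,\qquad G_s=\|V\|_{\cB^{s+1}_1}+[U]^h_0,\qquad D_s=\|V\|_{\cB^{s+2}_1}+D^h.
\]
Then $G_s^2\lesssim E_sD_s$ and $E^h\lesssim[U]^h_0\lesssim D^h$. For $s=\frac d2-1$ we write $E_*,G_*,D_*$. Clearly $E_s\le C_sE_*$ and $D_s\le C_sD_*$.

In the first two steps we consider a solution with the regularity \eqref{class} on an interval $J=[t_1,t_2]$, with $a\in\mathcal C(J;\dot B^{d/p-1}_{p,1})$, and we assume that $E_*\le c_1$ on $J$. The small constant $c_1$ does not depend on $s$. The letter $\Theta$ denotes various smooth functions, which may be modified for $|a|\ge\frac12$.

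\begin{lem}\label{L4}
Let $s\ge\frac d2-1$, $\theta=s+1-\frac d2$ and $\iota\in\{-1,0\}$. Then
\begin{gather}
[(U,V)]_{-1}+[a]_0\le CE_*,\qquad[(U,V)]_0\le CG_*,\label{c1}\\
[V]^h_\iota\le C[U]^h_\iota+C_s\|V^\ell\|_{L^\infty}\|V\|_{\cB^{s+1}_1},\label{c2}\\
[U^\ell]_\theta\le C_s\min(E_s,G_s),\qquad[V]^h_0\le C_sD_s.\label{c3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{bern}, $[V^\ell]_{\theta'}\lesssim\|V\|_{\cB^{d/2+\theta'}_1}$ for every $\theta'$. Thus $[a]_0\lesssim E_*$, and \eqref{c1} follows by absorbing $[m-u]_\iota\lesssim[a]_0[u]_\iota$.

Let $\bar u=m^\ell/(1+a^\ell)$. Then $u-\bar u=(m^h-a^h\bar u)/(1+a)$, so $[u-\bar u]_\iota\le C[V]^h_\iota$. From $m=u+a(u-\bar u)+a^h\bar u+a^\ell\bar u$ we get
\[
[m]^h_\iota\le[u]^h_\iota+CE_*[V]^h_\iota+[a^\ell\bar u]^h_\iota.
\]
Since $a^\ell\bar u$ is quadratic in $V^\ell$, \eqref{quad} gives \eqref{c2}. Next,
\[
[u^\ell]_\theta\le C_s([\bar u]_\theta+[u-\bar u]_{-1})\le C_s(\|V\|_{\cB^{s+1}_1}+E^h),
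\]
which gives the first part of \eqref{c3}. The second part is \eqref{c2} with $s+1$ in place of $s$.
\end{proof}

\subsection{First step: Bounds for the low frequencies}
\begin{lem}\label{L5}
For $k\le k_0$ and $t\ge0$,
\[
C^{-1}e^{-C4^kt}\|z_k\|_{(k)}\le\|e^{-tL}z_k\|_{(k)}\le Ce^{-c4^kt}\|z_k\|_{(k)}.
\]
\end{lem}
\begin{proof}
The symbol of $L$ is $L(\xi)=iL_1(\xi)+L_2(\xi)$, where $L_1$ and $L_2$ are real, symmetric and homogeneous of degrees $1$ and $2$. Moreover $\langle L_2\widehat V,\widehat V\rangle\approx|\xi|^2|(\widehat m,\widehat H)|^2$. So $|e^{tL(\xi)}|\le e^{C|\xi|^2t}$. Along solutions of $\partial_t\widehat V+L(\xi)\widehat V=0$,
\begin{align*}
\frac d{dt}|\widehat V|^2&\le-c|\xi|^2|(\widehat m,\widehat H)|^2,\\
\frac d{dt}\operatorname{Re}\langle i\xi\widehat a,\widehat m\rangle&\le-\frac12|\xi|^2|\widehat a|^2+C|\xi|^2(1+|\xi|^2)|(\widehat m,\widehat H)|^2.
\end{align*}
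Adding a small multiple of $(1+|\xi|^2)^{-1}$ times the second line to the first gives the bound of \cite{UKS}, which is the case $\alpha=0$ of
\begin{equation}\label{symb}
|\partial_\xi^\alpha e^{-tL(\xi)}|\le C(1+t)^{|\alpha|}\exp\Big(-\frac{c|\xi|^2t}{1+|\xi|^2}\Big).
\end{equation}
The general case follows by differentiating the equation in $\xi$ and using Duhamel's formula. Here $C$ depends on $\alpha$ and on a bound for $|\xi|$, but $c$ does not.

Let $M$ be the symbol of $e^{-tL}\widetilde\Delta_k$ and put $R=4^{-k}$. Since $2^{-k}+1+t\lesssim R(1+4^kt)$, we have $|\partial^\alpha M|\le AR^{|\alpha|}$ for $|\alpha|\le d+1$, with $A=Ce^{-c4^kt}$. Let $Q,Q'\in\cQ_k$ have centers that differ by $Rn$, and let $\psi\in\mathcal C_c^\infty$ equal $1$ on $[-1,1]^d$. In the operator $1_QM(D)1_{Q'}$ we may multiply the convolution kernel by $\psi(x/R-n)$. The symbol then becomes
\[
(2\pi)^{-d}\int M(\xi-\eta/R)\,e^{-in\cdot\eta}\,\widehat\psi(\eta)\,d\eta,
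\]
which is $O(A(1+|n|)^{-d-1})$ by integration by parts. By Plancherel's theorem, the same quantity bounds $1_QM(D)1_{Q'}$ on $L^2$. Young's inequality in $\ell^r(\Z^d)$ gives the upper bound. The same argument for $e^{tL}\widetilde\Delta_k$, with $A=Ce^{C4^kt}$, gives the lower bound.
\end{proof}

We split the flux as $\Phi[V]=\Phi[V^\ell]+\cR$. The first term is a quadratic function of $Z=(V^\ell,\nabla V^\ell)$, so Lemma \ref{L2} applies to it, with $\beta_j\approx\|V_j\|_{(j)}$ and $\Gamma_{k_0}\lesssim\min(E_*,G_*)$.

\begin{lem}\label{L6}
If $[V]_{-1}+[a]_0$ is small, then $\|\cR\|_{\cB^{-\kappa}_\infty}\lesssim([V]_{-1}+[a]_0)[V]^h_0$.
\end{lem}
\begin{proof}
Substitute $u=m/(1+a)$. Each entry of $\Phi$ is then a sum of terms $\Theta(a)vw$, where $(v,w)$ is a pair of components of $V$, or $(a,\partial_im_j)$, or $(\partial_ia,m_j)$. With $\Theta_1=\int_0^1\Theta'(a^\ell+\tau a^h)d\tau$,
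\begin{equation}\label{split}
\Theta(a)vw-\Theta(a^\ell)v^\ell w^\ell=(\Theta(a)v)\,w^h+(\Theta(a)w^\ell)\,v^h+(\Theta_1v^\ell w^\ell)\,a^h.
\end{equation}
Each product has the form $fg^h$ with $[f]_{-1}\lesssim[V]_{-1}+[a]_0$. When $g$ carries a derivative, $f$ is $\Theta(a)a$ or $\Theta(a)m_j^\ell$, and $[f]_0$ obeys the same bound. We apply the second estimate of Lemma \ref{L3} in that case, and the first one otherwise.
\end{proof}

Since $p<8$, we have $s+1>-\kappa$ for all $s\ge\frac d2-1$. Hence \eqref{comp2}, Lemma \ref{L6} and Lemma \ref{L4} give
\begin{equation}\label{flux}
\|\Phi[V]\|_{\cB^{s+1}_1}\le C_s(G_*G_s+E_*D^h).
\end{equation}
By Lemma \ref{L5} and Duhamel's formula, for $k\le k_0$,
\begin{equation}\label{low}
\sup_J\|V_k\|_{(k)}+4^k\int_J\|V_k\|_{(k)}\,dt\lesssim\|V_k(t_1)\|_{(k)}+2^k\int_J\|\ddk\Phi[V]\|_{(k)}\,dt.
\end{equation}

\subsection{Second step: Bounds for the high frequencies of $(\nabla a,u,H)$}
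Here we use the velocity form of the system,
\begin{equation}\label{vel}
\partial_tU+LU=(-\div(au),g_1,g_2).
\end{equation}
Each component of $g=(g_1,g_2)$ is a sum of terms
\[
\Theta(a)v\,\partial z,\qquad\Theta(a)\,\partial a\,\partial z,\qquad\Theta(a)a\,\partial^2z,\qquad\Theta(a)a\,\partial a,
\]
where $v$ is a component of $U$ and $z=(u,H)$. Let $\mathcal Tz^h$ be the sum of the terms of the first three kinds, with $z$ replaced by $z^h$, and write $g=\mathcal Tz^h+\Xi$. The operator $\mathcal T$ is linear. By Proposition \ref{P1} and \eqref{c1},
\begin{equation}\label{Top}
[\mathcal Ty]_{-1}\le C([U]_{-1}+[a]_0)[y]_1\le CE_*[y]_1.
\end{equation}
In $\Xi$ and in $au$, replace each remaining occurrence of $U$ by $U^\ell$, as in \eqref{split}. The error is $O(E_*E^h)$ in the norm $[\cdot]_{-1}$. What is left is a quadratic function of $(U^\ell,\nabla U^\ell,\nabla^2U^\ell)$. By \eqref{quad}, with $\theta=s+1-\frac d2$,
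\begin{equation}\label{Xi}
[(\Xi,au)]^h_{-1}\le CE_*E^h+C_s\|U^\ell\|_{L^\infty}[U^\ell]_\theta.
\end{equation}

The expression $R_k=u\cdot\nabla a_k-\ddk\div(au)$ is bilinear in $(u,a)$. We apply \eqref{comm} to the pairs $(u^h,a)$ and $(u^\ell,a^h)$. For the pair $(u^\ell,a^\ell)$ we estimate the two terms of $R_k$ separately, which gives $C_s\|U^\ell\|_{L^\infty}[U^\ell]_\theta$ after summation over $k>k_0$. Also $\|\div u\|_{L^\infty}\lesssim E_*+D^h$. In view of \eqref{c3}, we obtain
\begin{equation}\label{source}
[(g,au)]^h_{-1}+\sum_{k>k_0}2^{kd/p}\|R_k\|_{L^p}+\|\div u\|_{L^\infty}[a]^h_0\le CE_*D^h+C_sG_*G_s.
\end{equation}

The effective velocity $w=u+\nabla(-\Delta)^{-1}a$ satisfies $\cA w=\cA u-\nabla a$ and $\div w=\div u-a$. Hence
\begin{align*}
\partial_tw-\cA w&=g_1-\nabla(-\Delta)^{-1}\div(u+au)-\nabla(I\cdot H)+I\cdot\nabla H,\\
\partial_tH-\nu\Delta H&=g_2-(\div u)I+I\cdot\nabla u,\\
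\partial_ta_k+u\cdot\nabla a_k+a_k&=R_k-\div w_k.
\end{align*}
Put $X_k=\|(w_k,H_k)\|_{L^p}$ and $Y_k=2^k\|a_k\|_{L^p}$. For $k\ge0$, \eqref{heat} and the $L^p$ estimate for the transport equation give
\begin{align*}
\sup_JX_k+4^k\int_JX_k&\le CX_k(t_1)+C\int_J\big(2^kX_k+2^{-k}Y_k+\|\ddk(g,au)\|_{L^p}\big),\\
\sup_JY_k+\int_JY_k&\le CY_k(t_1)+C\int_J\big(4^kX_k+2^k\|R_k\|_{L^p}+\|\div u\|_{L^\infty}Y_k\big),
\end{align*}
with $C$ independent of $k_0$. Add a small multiple of the second line to the first. If $k_0$ is large, the linear terms on the right are absorbed for all $k>k_0$. We fix $k_0$ accordingly, and large enough for the similar absorption in Section \ref{ss:gain}. Multiply by $2^{k(d/p-1)}$, sum, use \eqref{source}, and absorb $CE_*D^h$. This yields
\begin{equation}\label{high}
\|(\nabla a,u,H)\|^h_{\widetilde L^\infty(J;\dot B^{d/p-1}_{p,1})}+\int_JD^h\,dt\le CE^h(t_1)+C_s\int_JG_*G_s\,dt.
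\end{equation}

\subsection{The proof of Theorem \ref{T1}}
Let $\widetilde E_s(J)$ be defined like $E_s$, with the supremum over $J$ taken in each dyadic block. Sum \eqref{low} with the weights $2^{ks}$, use \eqref{flux}, and bound $\int_JD^h$ by \eqref{high}. We get
\begin{equation}\label{both}
\widetilde E_s(J)+\int_JD_s\,dt\le C_sE_s(t_1)+C_s\int_JG_*G_s\,dt.
\end{equation}
For $s=\frac d2-1$ we have $G_*^2\le Cc_1D_*$, so the last term is absorbed. Thus
\begin{equation}\label{boot}
\widetilde E_*([0,T])+\int_0^TD_*\,dt\le C\Ez\qquad\text{as long as }E_*\le c_1\text{ on }[0,T].
\end{equation}

The local solution of Proposition \ref{P2} has $a\in\mathcal C(\dot B^{d/p-1}_{p,1})$, because $\partial_ta=-\div m$. We must check that $E_*$ stays finite and continuous on a short interval $J=[t_0,t_0+\tau]$ whenever $E_*(t_0)$ is small. Regard $\cR$ as given. By Lemma \ref{L6} it belongs to $L^1(J;\cB^{-\kappa}_\infty)$. The sequence $(V_k)_{k\le k_0}$ solves
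\[
\partial_tZ_k+LZ_k=\ddk\div\Big(\Phi\Big[\sum_{j\le k_0}Z_j\Big]+\cR\Big).
\]
This is a differential equation with locally Lipschitz right-hand side in the space of spectrally localized sequences with $\sum\|Z_k\|_{L^\infty}<\infty$. So, for small $\tau$, $(V_k)$ is the limit of the Picard iterates $(Z^n_k)$ of Duhamel's formula, with $Z^0=0$. By Lemmas \ref{L2} and \ref{L5}, the norms $N_n=\sum_k2^{k(d/2-1)}\sup_J\|Z^n_k\|_{(k)}$ satisfy
\[
N_{n+1}\le CE_*(t_0)+C\|\cR\|_{L^1(J;\cB^{-\kappa}_\infty)}+C\tau N_n^2.
\]
They remain small if $\tau$ is small, and Fatou's lemma gives the same bound for $(V_k)$. By the equation, each $V_k$ is continuous for $\|\cdot\|_{(k)}$. Hence $E_*$ is continuous on $J$.

If $\Ez$ is small, then \eqref{boot}, \eqref{c1}, Proposition \ref{P2} and a continuity argument now give a unique global solution satisfying \eqref{global}. This proves Theorem \ref{T1}.\qed

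\smallskip
We record two consequences. First, Lemma \ref{L5} and \eqref{flux} give
\begin{equation}\label{lin}
\|V(t)-e^{-tL}V_0\|_{\cB^{d/2-1}_1}\lesssim\Ez^2.
\end{equation}
Second, in \eqref{both} we have $C_sG_*G_s\le\frac12D_s+C_s'G_*^2E_s$, and $\int_0^\infty G_*^2\,dt\lesssim1$. By Gronwall's lemma, for all $s\ge\frac d2-1$ and $t\ge0$,
\begin{equation}\label{mono}
\widetilde E_s([t,\infty))+\int_t^\infty D_s\,d\tau\le C_sE_s(t).
\end{equation}
No smallness depending on $s$ has been used.

\subsection{Decay estimates and their converse}
For $k\le k_0$ put
\[
x_k=\sup_{t\ge0}\|V_k\|_{(k)}+2^k\Big(\int_0^\infty\|V_k\|^2_{(k)}dt\Big)^{1/2},\qquad n_k=2^k\int_0^\infty\|\ddk\Phi[V]\|_{(k)}dt.
\]
By \eqref{boot}, $\sum_k2^{k(d/2-1)}x_k\lesssim\Ez$. In Lemma \ref{L2} we therefore have $\|\Gamma_j\|_{L^2_t}\lesssim\Ez$ and $\sum_j\|\gamma_j\|_{L^2_t}\lesssim\Ez$. Use \eqref{comp} with $N=d+1$, Lemma \ref{L6} and \eqref{c3}. This gives $n_k\lesssim(\mathcal Kx)_k+\Ez^22^{k\sigma_p}$, where
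\[
(\mathcal Kx)_k=\Ez\sum_{j\le k+3}2^{(j-k)d}x_j+\sum_{j\ge k+4}2^{(k-j)\sigma_p}\|\gamma_j\|_{L^2_t}\,x_j\qquad(j\le k_0).
\]
We view $\mathcal K$ as a positive linear operator on sequences. For the norm $\|x\|_\sigma=\sup_k2^{-k\sigma}|x_k|$, it has norm at most $C\Ez$, uniformly in $1-\frac d2\le\sigma\le\sigma_p$.

By \eqref{low}, $x_k\lesssim\|V_k(0)\|_{(k)}+n_k$. By Duhamel's formula and both bounds in Lemma \ref{L5}, $\|V_k(0)\|_{(k)}\lesssim\|V_k(4^{-k})\|_{(k)}+n_k$. So, for either choice $t_k=0$ or $t_k=4^{-k}$,
\[
x\le Cy+C\mathcal Kx,\qquad y_k=\|V_k(t_k)\|_{(k)}+\Ez^22^{k\sigma_p}.
\]
We iterate this inequality. The remainder $(C\mathcal K)^nx$ tends to $0$, because $\|x\|_{1-d/2}<\infty$. Hence
\begin{equation}\label{neg}
\|x\|_\sigma\lesssim\sup_{k\le k_0}2^{-k\sigma}\|V_k(t_k)\|_{(k)}+\Ez^2.
\end{equation}
Under the hypothesis of Theorem \ref{T2}(ii), the right-hand side is finite for $t_k=4^{-k}$. This proves (ii).

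Now let $\Dz<\infty$. With $t_k=0$, \eqref{neg} gives $\|V(t)\|_{\cB^{-\sigma}_\infty}\lesssim\Dz$ for all $t$. Let $s\ge\frac d2-1$ and $\vartheta=\frac2{s+\sigma+2}$. By interpolation, and since $E^h\lesssim\min(\Ez,D^h)$,
\[
E_s\lesssim\Dz^\vartheta D_s^{1-\vartheta}.
\]
By \eqref{mono}, the function $Y(t)=\int_t^\infty D_s$ satisfies $Y\lesssim\Dz^\vartheta(-Y')^{1-\vartheta}$. Therefore $Y(t)\lesssim\Dz t^{-(s+\sigma)/2}$. Choose $\tau\in[t/2,t]$ with $D_s(\tau)\le2Y(t/2)/t$. Then $E_s(t)\lesssim E_s(\tau)\lesssim\Dz^\vartheta D_s(\tau)^{1-\vartheta}$. Together with $E_s\lesssim\Ez$, this gives
\begin{equation}\label{Es}
E_s(t)\lesssim\Dz\langle t\rangle^{-\frac{s+\sigma}2}\qquad\text{for all }s\ge\tfrac d2-1.
\end{equation}
This is \eqref{dlow} for $s\ge\frac d2-1$. The remaining values of $s$ follow by interpolation with $\cB^{-\sigma}_\infty$. The first term of \eqref{dhigh} is at most $C\sum_{n\ge0}\langle n\rangle^\alpha\widetilde E_s([n,n+1])$, which is $O(\Dz)$ for large $s$, by \eqref{mono} and \eqref{Es}.

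For the velocity, write $u-m=-am/(1+a)$ and use \eqref{split} with $(v,w)=(a,m)$. Then \eqref{comp2} and the second estimate of Lemma \ref{L3} give
\[
\|u-m\|_{\cB^s_1}\le C_sE_*\big(\|V\|_{\cB^s_1}+[V]^h_{-1}\big)\qquad(s>-\kappa).
\]
By \eqref{c2} and \eqref{Es}, $[V]^h_{-1}$ decays faster than any power. So $u$ satisfies \eqref{dlow}.

\subsection{Gain of regularity for the high frequencies of $(u,H)$}\label{ss:gain}
Let $J=[n,n+2]$, $z=(u,H)$, $y_k=(t-n)z_k$ for $k>k_0$, and $y=\sum_{k>k_0}y_k$. By \eqref{vel}, $y_k$ vanishes at $t=n$ and
\[
\big(\partial_t-\operatorname{diag}(\cA,\nu\Delta)\big)y_k=\mathcal My_k+\ddk\mathcal Ty+f_k,\qquad f=z+(t-n)\big(\Xi-(\nabla a,0)\big),
\]
where $\mathcal M$ is a first-order operator with constant coefficients. The proofs of \eqref{c1}, \eqref{Top} and \eqref{Xi} apply in $\widetilde L^\infty(J)$. With \eqref{c3}, they give $\|f\|^h_{\widetilde L^\infty(J;\dot B^{d/p-1}_{p,1})}\le C_s\widetilde E_s(J)$.

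By Duhamel's formula, $(y_k)$ is a fixed point of an affine map. By \eqref{heat} and \eqref{Top}, the linear part of this map has norm $O(2^{-k_0})+O(\Ez)<\frac12$ for each of the two norms
\[
\sum_{k>k_0}2^{k(d/p+1)}\|y_k\|_{L^\rho(J;L^p)},\qquad\rho=1,\infty.
\]
The first norm of $(y_k)$ is finite. By uniqueness of the fixed point, so is the second, and it is at most $C_s\widetilde E_s(J)\le C_sE_s(n)$. Use this bound on $[n+1,n+2]$ for each $n\ge0$, and on $[0,1]$ for $n=0$. Summing with the weights $\langle n\rangle^\alpha$, with $s$ large in \eqref{Es}, bounds the second term of \eqref{dhigh}. This completes the proof of Theorem \ref{T2}(i).

\subsection{Asymptotics and lower bounds}
By \eqref{neg} and \eqref{dlow}, $\|V_j(t)\|_{(j)}\le C_N\Dz2^{j\sigma}(1+4^jt)^{-N}$ for every $N$. In particular, $\gamma_j\le\Gamma_j\lesssim\Dz2^{j(\sigma+d/2)}$. With $\sigma_1=2\sigma+\frac d2-1$ it follows that
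\[
\int_0^\infty(1+4^jt)^N\Gamma_j\|V_j\|_{(j)}\,dt\le C_N\Dz^22^{j(\sigma_1-1)}.
\]
By \eqref{c3}, \eqref{mono} and \eqref{Es}, we also have $\int_0^\infty\langle t\rangle^N[V]^h_0\,dt\le C_N\Dz$. Now apply Lemma \ref{L5}, Lemma \ref{L6}, and \eqref{comp} with an exponent larger than $2N+|\sigma_1|+1$. We obtain
\begin{align*}
(1+4^kt)^N\|\ddk(V(t)-e^{-tL}V_0)\|_{(k)}&\lesssim2^k\int_0^\infty(1+4^k\tau)^N\|\ddk\Phi[V]\|_{(k)}\,d\tau\\
&\lesssim\Dz^2\sum_{k\le j\le k_0}2^{(k-j)\sigma_p}2^{j\sigma_1}\lesssim\Dz^22^{k\sigma'}.
\end{align*}
Summation over $k$ with the weights $2^{ks}$ proves (iii).

If $\sigma<\sigma_p$, we may take $\sigma'>\sigma$ in (iii). It is then enough to prove (iv) for $e^{-tL}V_0$. The sequence $b_j=2^{-j\sigma}\|\ddj V_0\|_{(j)}$ is bounded, and Lemma \ref{L5} gives
\[
\sum_{j\le k_0}(4^jt)^{\frac{s+\sigma}2}e^{-C4^jt}b_j\lesssim t^{\frac{s+\sigma}2}\|e^{-tL}V_0\|_{\cB^s_1}\lesssim\sum_{j\le k_0}(4^jt)^{\frac{s+\sigma}2}e^{-c4^jt}b_j.
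\]
Let $4^kt\approx1$. If \eqref{char} holds, the left-hand sum is bounded below for large $t$. Conversely, the terms with $|j-k|>M$ in the right-hand sum are uniformly small for large $M$, so a lower bound forces \eqref{char}. Theorem \ref{T2} is proved.\qed

\subsection{The proof of Corollary \ref{C1}}\label{ss:cor}
Let $\theta=l-\frac db$. By embedding and \eqref{bern},
\[
\|\Lambda^lV\|_{L^b}\lesssim[V]_\theta\lesssim\|V\|_{\cB^{d/2+\theta}_1}+[V]^h_0.
\]
The first term is bounded by \eqref{dlow}. For $t\ge1$ the second decays faster than any power, by \eqref{c2}, \eqref{dlow} and \eqref{dhigh}. If $\theta>-\frac{2d}p$, then $[u]_\theta\lesssim[m]_\theta$ by Proposition \ref{P1}.\qed

\smallskip
We finally compare our hypotheses with those of \cite{SX2,BWY}. Let $r=2$, so that $\kappa=s_0>1-\frac d2$. Write $a_0u_0=a_0^\ell u_0^\ell+a_0u_0^h+u_0^\ell a_0^h$, and apply \eqref{comp2} and Lemma \ref{L3}. If $\mathcal E'=\|U_0\|_{\cB^{d/2-1}_1}+E^h(0)$ is small, we get $\Ez\lesssim\mathcal E'$, and $\Dz\lesssim\|U_0\|_{\cB^{-\sigma}_\infty}+\mathcal E'$ for $\sigma\le s_0$.

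\section{The proof of optimality}
We consider the data \eqref{osc}, and write $\partial_1=e_1\cdot\nabla$. Put
\[
\beta=2\mu(1)\zeta^2,\qquad V^*(t)=e^{-\beta t/2}V_0,\qquad W=-\frac1{2\beta}\,\partial_1(\phi^2)\,\be.
\]
We use three facts. First, if $z$ has spectrum in a fixed compact subset of $\{|\xi|\ge1\}$, then \eqref{symb} gives
\begin{equation}\label{damp}
\|e^{-tL}z\|_{L^b}\le Ce^{-ct}\|z\|_{L^b}\qquad(1\le b\le\infty),
\end{equation}
with $c$ independent of that set. Second, $L(\pm\zeta e_2)\be=\frac\beta2\be$, because $e_2$ is orthogonal to $e_1$ and $I$. Taylor's formula for $e^{-tL(\xi)}$ at $\pm\zeta e_2$ and \eqref{symb} therefore give
\begin{equation}\label{first}
\|e^{-tL}V_0-V^*(t)\|_{L^b}\lesssim e^{-ct}\|\nabla\phi\|_{L^b}.
\end{equation}
Third, by direct computation,
\begin{equation}\label{second}
\div\Phi[V^*]=\beta e^{-\beta t}\,(1+\cos2\zeta x_2)\,W.
\end{equation}
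So the oscillation should die out and leave the low-frequency wave $W$ behind. We justify this in two regimes.

\subsection{The endpoint $\sigma_p$}
Assume \eqref{pr}. Let $\|\phi\|_{L^p}=\ep$, and let $\phi$ have spectrum in $B(0,\eta)$. We claim that, uniformly in $\phi$ as $(\ep,\eta)\to0$,
\begin{equation}\label{claim}
\sup_{k\le k_0}2^{-k\kappa}\int_0^\infty\|\ddk(\Phi[V]-\Phi[V^*])\|_{(k)}\,dt=o(\ep^2).
\end{equation}

By \eqref{neg}, $x_k\lesssim\ep^22^{k\sigma_p}$. Thus $[V^\ell]_{-1}\lesssim\ep^2$, and the contribution of $\Phi[V^\ell]$ to \eqref{claim} is $O(\|\mathcal Kx\|_{\sigma_p})=O(\ep^3)$.

Let $\Phi_2$ be obtained from $\Phi$ by replacing each $\Theta(a)$ by $\Theta(0)$. Subtracting $\Theta(0)v^hw^h$ from \eqref{split} leaves products $fg^h$ in which $f$ is $O(\ep^2)$, in the norms used in Lemma \ref{L6}. Since $\int_0^\infty[V]^h_0\,dt\lesssim\ep$, the contribution of $\cR-\Phi_2[V^h]$ is also $O(\ep^3)$.

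Next, $\Phi[V^*]=\Phi_2[V^*]$, and Lemma \ref{L3} gives
\[
\|\Phi_2[V^h]-\Phi_2[V^*]\|_{\cB^{-\kappa}_\infty}\lesssim([V]^h_0+[V^*]_0)\,[V-V^*]^h_{-\delta}.
\]
The first factor is $O(\ep)$ in $L^2_t$. For fixed $j>k_0$, Proposition \ref{P1} gives $\|\ddj\Phi[V]\|_{L^p}\le C_jG_*^2$. By \eqref{damp} and \eqref{first}, we deduce $\|\ddj(V-V^*)\|_{L^2_t(L^p)}\le C_j(\ep+\eta)\ep$. So, for every $N$, the second factor is at most $C_N(\ep+\eta)\ep+C2^{-N\delta}\ep$ in $L^2_t$. This proves \eqref{claim}.

Let $k$ be very negative. Fix a real nonzero $\psi\in\mathcal S$ with spectrum in $B(0,1)$. Let $\phi$ be the multiple of
\[
\psi(x/R)\cos\big(\tfrac7{10}2^kx_1\big),\qquad R=100\cdot2^{-k}\ \text{ if }p\le4,\qquad R=4^{-k}\ \text{ if }p>4,
\]
that has norm $\ep$ in $L^p$. We may take $\eta=2^k$. The operator $\ddk$ retains exactly the part of $\phi^2$ that contains $\cos(\frac752^kx_1)$. Since $R\le4^{-k}$,
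\begin{equation}\label{Wk}
\|W_k\|_{(k)}\approx\ep^22^kR^{\frac d2-\frac{2d}p}\approx\ep^22^{k\sigma_p}.
\end{equation}
By Lemma \ref{L5}, $\|(e^{-(t-\tau)L}-e^{-tL})W_k\|_{(k)}\lesssim\tau2^k\|W_k\|_{(k)}$ for $0\le\tau\le t$. Duhamel's formula, \eqref{second} and \eqref{claim} therefore give
\[
\|V_k(t)-e^{-tL}W_k\|_{(k)}=o(\ep^2)\,2^{k\sigma_p}\qquad(1\le4^kt\le4).
\]
By the lower bound in Lemma \ref{L5}, for small $\ep$ and very negative $k$,
\begin{equation}\label{lowerk}
\|V_k(t)\|_{(k)}\ge c\,\ep^22^{k\sigma_p}\qquad(1\le4^kt\le4).
\end{equation}
This proves the first assertion of Theorem \ref{T3}(i).

For the second, let $\mathbb B$ be the set of $\phi$ as in \eqref{osc} with $\|\phi\|_{L^p}\le\ep$, and put
\[
\mathcal J(\phi)=\sup_{k<0}|k|\,2^{-k\sigma_p}\|V_k(4^{-k})\|_{(k)}.
\]
This functional is lower semicontinuous along sequences in $\mathbb B$ that converge weakly. Indeed, the corresponding solutions satisfy \eqref{boot} uniformly. So $V$ is bounded in $L^2(\R_+;\dot B^{d/p}_{p,1})$, and for some $b>1$, $\nabla(u,H)$ is bounded in $L^b_{loc}$ and $\partial_tV$ in $L^b_{loc}(\R_+;W^{-1,1}_{loc})$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{loc}(\R_+\times\R^d)$, and in $\mathcal S'$ at each time. The limit is a solution with the same bounds, hence with the regularity \eqref{class}. By uniqueness it is the solution for the limiting datum, and Fatou's lemma applies.

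Suppose that $\mathcal J$ is finite on $\mathbb B$. By Baire's theorem, $\mathcal J\le M$ on some ball in $\mathbb B$, of center $\phi_0$ and radius $\ep'$. A translation of $\phi$ along $e_1$ translates the solution, so it changes $\mathcal J$ by a factor at most $2^d$. Thus $\mathcal J(\phi+\phi_0(\cdot+ne_1))\le2^dM$ whenever $\|\phi\|_{L^p}\le\ep'$. Letting $n\to\infty$ gives $\mathcal J(\phi)\le2^dM$ for all such $\phi$, which contradicts \eqref{lowerk}. So $\mathcal J(\phi)=\infty$ for some $\phi\in\mathbb B$, and (i) is proved.\qed

\subsection{The restriction $p<8$}
For $p\ge8$ Theorem \ref{T1} is not available, and we use a power series expansion instead.

\begin{lem}\label{L7}
Let $d\ge3$ and $M>0$. For large $R$, let $\phi=\phi_R\in\mathcal S$ be real, with spectrum in $B(0,M/R)$ and
\[
\|\phi\|_{L^4}\le MR^{d/4},\qquad\|\phi\|_{L^\infty}\le MR^{-1/2},\qquad\|\phi\|_{L^2}\le MR^d.
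\]
There is $T_0$ such that, for large $R$, the solution with data \eqref{osc} exists and is smooth up to $T=T_0\log R$. Moreover, $V(T)-W\to0$ in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$ as $R\to\infty$.
\end{lem}
\begin{proof}
Let $V^1=e^{-tL}V_0$. For $n\ge2$, let $V^n$ solve $(\partial_t+L)V^n=\div\Phi^n$ with zero data. Here $\Phi^n$ is the coefficient of $\tau^n$ in the Taylor expansion of $\Phi[\sum_{i<n}\tau^iV^i]$. Then $V^n=\sum_{|l|\le n}V^{n,l}$, where $V^{n,l}$ has spectrum in $B(l\zeta e_2,nM/R)$, and $V^{1,0}=0$. For $t\le R$ and $2\le b\le\infty$,
\begin{equation}\label{wkb}
\|V^{n,l}(t)\|_{L^b}\le C_n(1+t)^{n-1}\|\phi\|^n_{L^{nb}}\times\begin{cases}e^{-ct}&(l\ne0),\\R^{-1}&(l=0).\end{cases}
\end{equation}
This follows by induction from H\"older's inequality. If $l\ne0$, every product in the source has a factor with a nonzero second index, and we use \eqref{damp}. If $l=0$, both $\div$ and $L$ have norm $O(1/R)$ on functions with the relevant spectrum.

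Fix $T_0$ with $cT_0>d+1$. At time $T$, all terms with $l\ne0$ tend to $0$ in every $H^s$. For $n\ge3$, the norm of $V^{n,0}(T)$ in the space of the statement is at most
\[
CR^{1-d/2}\|V^{n,0}(T)\|_{L^2}\le CT^{n-1}R^{-d/2}\|\phi\|_{L^4}^2\|\phi\|_{L^\infty}^{n-2}\longrightarrow0.
\]
By \eqref{first} with $b=4$ and \eqref{second}, $\|V^{2,0}(T)-W\|_{L^2}\lesssim R^{-1}\|\phi\|_{L^4}^2(T/R+e^{-\beta T})$. So, for each fixed $K$, the function $V^{app}=\sum_{n\le K}V^n$ satisfies the conclusion of the lemma.

It remains to compare $V$ with $V^{app}$. Fix an integer $s>\frac d2+2$, and let $U^{app}$ be the velocity variables of $V^{app}$. By \eqref{wkb}, $U^{app}\to0$ in $W^{s+2,\infty}$, uniformly on $[0,T]$. Since $\Phi^H$ is antisymmetric, $\div H^{app}=0$. The residual of $U^{app}$ in \eqref{vel} consists of terms of degree greater than $K$, so its $H^s$ norm is at most $\rho=R^{d+1-K/2}$ for large $R$.

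The smooth solution exists as long as its $H^s$ norm is finite and $|a|\le\frac12$ (see \cite{KS}). Let $U'=(a',u',H')=U-U^{app}$, so that $U'(0)=0$. While $\|U'\|_{H^s}+\|U^{app}\|_{W^{s+2,\infty}}\le c'$, the product and composition estimates in $H^s$ give
\begin{align*}
\|\partial_ta'+u\cdot\nabla a'\|_{H^s}&\le C\big(\|U'\|_{H^s}+\|u'\|_{H^{s+1}}+\rho\big),\\
\|(\partial_tu'-\cA u',\ \partial_tH'-\nu\Delta H')\|_{H^{s-1}}&\le C\big(\|U'\|_{H^s}+c'\|u'\|_{H^{s+1}}+\rho\big).
\end{align*}
For small $c'$, the viscosity absorbs $\|u'\|_{H^{s+1}}$ in the $H^s$ energy estimate. Hence $\frac d{dt}\|U'\|^2_{H^s}\le C(\|U'\|^2_{H^s}+\rho^2)$, with $C$ independent of $K$ and $R$. So $\|U'\|_{H^s}\le R^{CT_0}\rho$ up to time $T$, and this tends to $0$ if $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Fix an integer $n$. Let $R$ be a large power of $2$ and let $R_i=2^iR=2^{-k_i}$ for $1\le i\le n$. With $\psi$ as above, put
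\[
\phi_i=R_i^{-d/4}\,\psi(x/R_i^2)\cos\big(\tfrac7{10}x_1/R_i\big),\qquad\phi=n^{-1/2}\sum_{i=1}^n\phi_i(\cdot-y_i).
\]
We have $\|\phi_i\|_{L^8}\approx1$. As in \eqref{Wk}, $2^{k_i(d/2-1)}\|\dot\Delta_{k_i}\partial_1(\phi_i^2)\|_{(k_i)}\approx1$, while $\dot\Delta_{k_i}(\phi_j^2)=0$ for $j\ne i$. Take the points $y_i$ so far apart that the cross terms are negligible. Then
\[
\|\phi\|_{L^p}\lesssim\|\phi\|_{L^8}\lesssim n^{-3/8},\qquad\|W\|_{\cB^{d/2-1}_1}\ge2c_0,
\]
with $c_0>0$ independent of $n$ and $R$. Lemma \ref{L7} applies, with $M$ depending on $n$. For large $R$ it gives $\|V(T)\|_{\cB^{d/2-1}_1}\ge c_0$. Now let $n\to\infty$.
\end{proof}

\subsection{Instability in dimensions $d\ge5$}
We now choose $\phi$ so that $W$ contains a fast magnetosonic wave that focuses at time $R^2$. In the variable $x/R$, the relevant operator is
\[
S_RF=e^{-iRL_1(D)-L_2(D)}\big(\dot\Delta_0\partial_1F\,\be\big).
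\]

\begin{lem}\label{L8}
Let $d\ge3$ and $\varpi=R^{-(d-1)/2}$. For large $R$ there is a real $\psi_R\in\mathcal S$, with spectrum in a fixed ball, such that
\[
\|\psi_R\|_{L^b}\le C\varpi^{\frac12-\frac2b}\quad(2\le b\le\infty),\qquad\|S_R(\psi_R^2)\|_{L^\infty}\ge c.
\]
\end{lem}
\begin{proof}
Let $v=\sqrt{1+|I|^2}$. Since $I\cdot e_1=0$, the matrix $L_1(e_1)$ has the simple eigenvalue $v$, with eigenvector $(1,ve_1,I)$. In a narrow cone around $e_1$ it continues to a simple eigenvalue $\omega(\xi)$, homogeneous of degree $1$, with a smooth real unit eigenvector $q(\xi)$ such that $q\cdot\be>0$. The magnetosonic dispersion relation $\omega^4-v^2|\xi|^2\omega^2+|\xi|^2(I\cdot\xi)^2=0$ gives
\[
\omega^2=v^2|\xi|^2-v^{-2}(I\cdot\xi)^2+O((I\cdot\xi)^4)\qquad(|\xi|\approx1).
\]
The quadratic form on the right is positive definite. So the Hessian of $\omega$ has rank $d-1$ on a small ball $\Omega\subset\{\varphi=1\}$ around $\frac75e_1$.

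Fix a nonzero $\vartheta\in\mathcal C_c^\infty(\Omega)$ with $\vartheta\ge0$, and let $F_R=\operatorname{Re}\mathcal F^{-1}(\vartheta e^{iR\omega})$. Then
\[
\|F_R\|_{L^\infty}\le C_1\varpi,\qquad\|F_R\|_{L^1}\le C_1\varpi^{-1}.
\]
The first bound is stationary phase. The second is the decomposition of Seeger, Sogge and Stein \cite{SSS}: cut $\vartheta$ into $O(\varpi^{-1})$ conic pieces of aperture $R^{-1/2}$, each of which contributes $O(1)$ in $L^1$.

On $\Omega$, the matrix $L_1-iR^{-1}L_2$ has a simple eigenvalue $\omega-iR^{-1}q\cdot L_2q+O(R^{-2})$. It has a left eigenvector $q_R$ that tends to $q$ with all derivatives. The linear functional $\mathcal L(F)=\int\vartheta\,q_R\cdot\widehat{S_RF}\,d\xi$ therefore satisfies
\[
|\mathcal L(F)|\lesssim\min\big(\|S_RF\|_{L^\infty},\|F\|_{L^2}\big),\qquad|\mathcal L(F_R)|\longrightarrow\frac12\int\vartheta^2e^{-q\cdot L_2q}\,\xi_1\,(q\cdot\be)\,d\xi>0.
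\]

It remains to replace $F_R$ by a square. For an integer $n$, let $g=1-\big(1-(F_R/C_1\varpi)^2\big)^n$. Then $g\in\mathcal S$ has spectrum in $B(0,3n)$, and $0\le g\le n|F_R|/(C_1\varpi)$. Also
\[
\|(1-g)F_R\|_{L^2}^2\le C_1^2\sup_{0\le y\le1}y(1-y^2)^{2n}\lesssim n^{-1/2}.
\]
So we can fix $n$ such that $|\mathcal L(gF_R)|\ge c$ for all large $R$. Put $\psi_\pm=\varpi^{1/2}g\pm\varpi^{-1/2}F_R$. Then $|\psi_\pm|\lesssim\varpi^{-1/2}|F_R|$, which gives the $L^b$ bounds. Since $\psi_+^2-\psi_-^2=4gF_R$, one of $\psi_\pm$ has the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Let $R=2^{-k}\to\infty$ and $\phi=\ep\,\psi_R(x/R)$, where $\ep>0$ is small and fixed. Since $p>8+\frac4{d-1}$,
\[
\|\phi\|_{L^p}\lesssim R^{\frac dp}\varpi^{\frac12-\frac2p}=R^{\frac{2d-1}p-\frac{d-1}4}\longrightarrow0.
\]
Lemma \ref{L7} applies. By scaling, $\|W\|_{\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}}\lesssim\ep^2\|\psi_R\|^2_{L^4}\lesssim\ep^2$. So, for large $R$, Theorem \ref{T1} with both exponents equal to $2$ applies from time $T$, with data of size $O(\ep^2)$. The solution is therefore global.

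Let $t=T+R^2$. By \eqref{lin}, Lemma \ref{L5} and the bound $\|au\|_{\dot B^{d/2-1}_{2,1}}\lesssim\ep^4$,
\[
2^{-k}\|U_k(t)-e^{-R^2L}W_k\|_{L^\infty}\le C\ep^4+o(1).
\]
On the other hand, by scaling and Lemma \ref{L8},
\[
2^{-k}\|e^{-R^2L}W_k\|_{L^\infty}=\frac{\ep^2}{2\beta}\|S_R(\psi_R^2)\|_{L^\infty}\ge c\,\ep^2.
\]
If $\ep$ is small enough, then $\|U(t)\|_{\dot B^{-1}_{\infty,\infty}}\ge c\,\ep^2/2$ for all large $R$.
\end{proof}

\end{document}
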